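\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetric local minimizers by projection]{Local minimizers in spaces of symmetric functions: a proof by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Iturriaga, Moreira dos Santos and Ubilla that $C^1$ local minimizers of H\'enon type functionals on radial functions are $H^1$ local minimizers, critical growth included. We show that, near any given point, the Hilbert space projection onto a convex set of functions with bounded Laplacian does not increase the energy. This set is compact in $C^1$, and the theorem follows. The same inequality gives the regularity of symmetric weak solutions, and it also covers partially symmetric functions.
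\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage from $C^1$ to $H^1$ local minimality for semilinear energies which, because of their supercritical growth, have to be restricted to functions with symmetries. The results are due to Iturriaga, Moreira dos Santos and Ubilla \cite{IMU}, and our purpose is to give a simpler proof.

Let $B$ be the open unit ball of $\R^N$, $N\geq1$, and let $G$ be a closed subgroup of $\mathcal O(N)$. The underlying equation is
\begin{equation}\label{eq}
-\Delta u=f(x,u)\quad\text{in } B,\qquad u=0\quad\text{on }\partial B,
\end{equation}
where $f$ is a Carath\'eodory function such that, for some $C>0$, $\alpha\geq0$ and $q>1$,
\begin{equation}\label{growth}
f(Ox,s)=f(x,s),\quad |f(x,s)|\leq C|x|^\alpha(1+|s|^q)\quad \forall\, x\in B,\ s\in\R,\ O\in G.
\end{equation}
The model is the H\'enon nonlinearity $|x|^\alpha|s|^{q-1}s$, for which Ni \cite{Ni} found that radial symmetry raises the critical exponent. Comparisons between $C^1$ and $H^1$ minimizers go back to Brezis and Nirenberg \cite{BN}. They serve to produce a mountain pass solution from a pair of lower and upper solutions, as in \cite{ABC}. For such applications to weighted problems we refer to \cite[Theorems 1.3 and 1.4]{IMU}, which we do not revisit.

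To state the theorems, put $F(x,s)=\int_0^sf(x,\tau)\,d\tau$, $\|u\|=\|\nabla u\|_{L^2(B)}$,
\begin{gather*}
H_G=\{u\in H^1_0(B);\ u\circ O=u\ \ \forall\,O\in G\},\qquad C^1_{0,G}=H_G\cap C^1(\overline B),\\
\Phi(u)=\frac12\|u\|^2-\int_BF(x,u)\,dx,\quad u\in H_G,
\end{gather*}
and $2^*_\alpha=2(N+\alpha)/(N-2)$ for $N\geq3$. We compare two properties of $u_0\in H_G$:
\begin{align}
\exists\, r>0:&\quad \Phi(u_0)\leq\Phi(u_0+v)\quad\forall\, v\in C^1_{0,G}\ \text{ with }\ \|v\|_{C^1}\leq r;\label{C1min}\\
\exists\, \delta>0:&\quad \Phi(u_0)\leq\Phi(u_0+v)\quad\forall\, v\in H_G\ \text{ with }\ \|v\|\leq\delta.\label{H1min}
\end{align}

\begin{theorem}[\textbf{radially symmetric minimizers}]\label{radial}
Let $G=\mathcal O(N)$ and $\alpha\geq0$. Assume \eqref{growth}, with $q=2^*_\alpha-1$ if $N\geq3$ and with any $q>1$ if $N=1,2$. Then \eqref{C1min} implies \eqref{H1min}.
\end{theorem}

\begin{theorem}[\textbf{partially symmetric minimizers}]\label{partial}
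Let $G=\mathcal O(l)\times\mathcal O(N-l)$, where $2\leq N-l\leq l$, and set $2_l=2(l+1)/(l-1)$. Assume \eqref{growth} with $\alpha\geq0$ and $2<q+1\leq\min\{2_l,2^*_\alpha\}$. Then \eqref{C1min} implies \eqref{H1min}.
\end{theorem}

Theorem \ref{radial} is \cite[Theorem 1.1]{IMU}. Theorem \ref{partial} contains \cite[Theorem 1.2]{IMU}, where $q+1<2_l$ and $\alpha$ must exceed a large unspecified threshold. Indeed, $2_l\leq2^*_\alpha$ as soon as $\alpha\geq2$.

The earlier proofs that we know argue by contradiction. One truncates $f$ and minimizes the truncated energies on shrinking neighborhoods of $u_0$. Then one shows that the minimizers, which solve equations with Lagrange multipliers, converge in $C^1$. The neighborhoods are balls of $H^1_0$ in \cite{BN}, and balls of a Lebesgue space in \cite{BIU,IMU}. The simplified proof of Iannizzotto and Mosconi \cite[Section 3]{IM} for the fractional $p$-Laplacian also follows this plan. At critical growth the plan calls twice for a nonlinear regularity theorem of Brezis--Kato type \cite{BK}: first for $u_0$, and then uniformly for the sequence of minimizers.

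We replace all of these steps by one inequality. Write $u=w+z$, where $w$ is the point nearest to $u$ in the convex set $\{w\in H_G;\ |\Delta w|\leq M|x|^\alpha\}$. Then
\[
\frac12\|u\|^2\geq\frac12\|w\|^2+\frac12\|z\|^2+M\int_B|x|^\alpha|z|\,dx .
\]
If $M$ is large and $u$ is close to $u_0$, the last two terms exceed the change in $\int_BF$, so that $\Phi(u)\geq\Phi(w)$. On the convex set, the $H^1$ and $C^1$ topologies agree. The same computation shows that $z=0$ at a critical point, which is the regularity we need. Thus there are no auxiliary nonlinear problems, and the only regularity estimates used are for the linear Poisson equation. For radial functions even these reduce to calculus; see Remark \ref{calculus}.

The splitting itself is not new. It is a case of Moreau's decomposition \cite{Mo}, and $z$ solves $-\Delta z+M|x|^\alpha\sgn z\ni-\Delta u$, an equation of the kind studied by Brezis and Strauss \cite{BS}. Ouyang, Spector and Stockdale \cite{OSS} recently used a related obstacle decomposition in place of the Calder\'on--Zygmund one. Comparing a competitor directly with a modification of it is also a known idea: Alama \cite{Al} does so by truncating between a lower and an upper solution. Lemma \ref{sup} is Stampacchia's estimate \cite{St}. Our contribution is Proposition \ref{key} and its use, which we have not found in the literature.

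In Section \ref{sec:reg} we prove that proposition and deduce the regularity of symmetric weak solutions. Theorems \ref{radial} and \ref{partial} are proved in Sections \ref{sec:rad} and \ref{sec:par}, respectively. No result of \cite{IMU} is used.

\section{Regularity results}\label{sec:reg}

Write $H=H_G$, $\langle u,v\rangle=\int_B\nabla u\cdot\nabla v\,dx$ and $|u|_t=(\int_B|x|^\alpha|u|^t\,dx)^{1/t}$, and let $|u|_\infty$ be the supremum norm. In this section $G$ is arbitrary. We assume \eqref{growth} and, for some $S>0$,
\begin{equation}\label{emb}
|u|_{q+1}\leq S\|u\|\qquad\forall\,u\in H.
\end{equation}
This is the embedding that makes $\Phi$ finite, and it will be verified for each of the two theorems. By H\"older's inequality and dominated convergence it gives $\Phi\in C^1(H,\R)$, with
\[
\Phi'(u)v=\langle u,v\rangle-\int_Bf(x,u)v\,dx .
\]
We use two textbook facts.
\begin{enumerate}[(a)]
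\item The nearest point projection $P$ of a Hilbert space onto a nonempty closed convex set $K$ is $1$-Lipschitz, and $\langle v-Pu,u-Pu\rangle\leq0$ for all $v\in K$ \cite[Section 5.1]{Br}.
\item If $w\in H^1_0(B)$ and $\Delta w\in L^\infty(B)$, then $w\in W^{2,t}(B)\cap W^{1,t}_0(B)$ and $\|w\|_{W^{2,t}}\leq c(N,t)|\Delta w|_\infty$ for every $1\leq t<\infty$ \cite[Theorem 9.15 and Lemma 9.17]{GT}. For $t>N$, the space $W^{2,t}(B)$ embeds compactly in $C^1(\overline B)$.
\end{enumerate}

\subsection{Functions with bounded Laplacian}
For $M>0$ let
\[
K_M=\{w\in H;\ \Delta w\in L^\infty(B),\ |\Delta w|\leq M|x|^\alpha\text{ a.e.}\}.
\]
By $L^1$--$L^\infty$ duality, $w\in H$ belongs to $K_M$ exactly when $|\langle w,v\rangle|\leq M|v|_1$ for all $v\in H^1_0(B)$. So $K_M$ is closed and convex in $H$, and it contains $0$. By (b), it is contained in $C^1_{0,G}$. Let $P_M:H\to K_M$ be the projection.

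\begin{lemma}\label{proj}
The following hold.
\begin{enumerate}[{\rm(i)}]
\item If $u\in H$, $w=P_Mu$ and $z=u-w$, then $\langle w,z\rangle\geq M|z|_1$.
\item $\bigcup_{M>0}K_M$ is dense in $H$.
\item $P_M$ is continuous from $H$ to $C^1(\overline B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $z\in H$, let $\psi\in H^1_0(B)$ solve $-\Delta\psi=|x|^\alpha\sgn z$. By uniqueness $\psi$ is $G$-invariant. Hence $\psi\in K_1$, and $\langle\psi,z\rangle=|z|_1$. Taking $v=M\psi$ in (a) gives (i). If $z$ is orthogonal to the linear subspace $\bigcup_MK_M$, then $|z|_1=\langle\psi,z\rangle=0$, which gives (ii).

By (b), $K_M$ is relatively compact in $C^1(\overline B)$. So a sequence in $K_M$ that converges in $H$ also converges in $C^1(\overline B)$, and (iii) follows from (a).
\end{proof}

\begin{lemma}\label{sup}
Let $b=2^{q/(q-1)}$ and $L=(bS)^{q+1}$. Then $|w|_\infty^q\leq LM\|w\|^{q-1}$ for all $M>0$ and $w\in K_M$.
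\end{lemma}

\begin{proof}
Assume $w\neq0$, and put $w_k=(|w|-k)^+\sgn w\in H$. For $0\leq h<k$ we have $|w_k|\leq(k-h)^{-q}|w_h|^{q+1}$ pointwise. Hence, by \eqref{emb},
\[
\|w_k\|^2=\langle w,w_k\rangle\leq M|w_k|_1\leq MS^{q+1}(k-h)^{-q}\|w_h\|^{q+1}.
\]
Define $d>0$ by $d^q=LM\|w\|^{q-1}$, and let $k_n=(1-2^{-n})d$. Then $\|w_{k_n}\|\leq b^{-n}\|w\|$ for all $n\geq0$. This is clear for $n=0$, and the induction step is
\[
\|w_{k_{n+1}}\|^2\leq MS^{q+1}d^{-q}\,b^{(n+1)(q-1)}\,b^{-n(q+1)}\|w\|^{q+1}=b^{-2(n+1)}\|w\|^2 .
\]
Letting $n\to\infty$ gives $w_d=0$, that is, $|w|\leq d$.
\end{proof}

\subsection{The main inequality and symmetric solutions}

\begin{proposition}\label{key}
For every $u_0\in H$ there are $M>0$ and an open neighborhood $U$ of $u_0$ in $H$ with the following property. If $u\in U$, $w=P_Mu$ and $z=u-w$, then
\begin{equation}\label{main}
\Phi'(w+tz)z\geq\frac t2\|z\|^2\qquad\forall\,t\in[0,1].
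\end{equation}
\end{proposition}

\begin{proof}
Put $A=3^qC$ and define $\varepsilon>0$ by $AL\varepsilon^{q-1}=1/4$. By Lemma \ref{proj}(ii) there is $\varphi\in\bigcup_MK_M$ with $\|u_0-\varphi\|<\varepsilon$. Fix $M$ so large that
\[
\varphi\in K_M\qquad\text{and}\qquad A(1+|\varphi|_\infty^q)\leq M/2,
\]
and let $U=\{u\in H;\ \|u-\varphi\|<\varepsilon\}$.

Let $u\in U$. Since $\varphi\in K_M$, we have $\|z\|\leq\|u-\varphi\|<\varepsilon$ and $\|w-\varphi\|=\|P_Mu-P_M\varphi\|<\varepsilon$. Lemma \ref{sup}, applied to $w-\varphi\in K_{2M}$, gives
\[
A|w-\varphi|_\infty^q\leq 2ALM\varepsilon^{q-1}=M/2 .
\]
Writing $w+tz=\varphi+(w-\varphi)+tz$, and using \eqref{growth} and $t^q\leq t$, we get
\[
|f(x,w+tz)|\leq A|x|^\alpha\bigl(1+|\varphi|^q+|w-\varphi|^q+t|z|^q\bigr)\leq|x|^\alpha\bigl(M+At|z|^q\bigr).
\]
Therefore, by Lemma \ref{proj}(i) and \eqref{emb},
\begin{align*}
\Phi'(w+tz)z&\geq\langle w,z\rangle+t\|z\|^2-M|z|_1-At|z|_{q+1}^{q+1}\\
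&\geq t\|z\|^2\bigl(1-AS^{q+1}\varepsilon^{q-1}\bigr).
\end{align*}
Since $S^{q+1}\leq L$, this proves \eqref{main}.
\end{proof}

Together with the embeddings checked in the next two sections, the following consequence recovers \cite[Theorems 2.2 and 2.5]{IMU}. Only its first assertion is needed for the results on minimizers.

\begin{theorem}\label{reg}
Let $u_0\in H$ satisfy $\Phi'(u_0)=0$, and let $M$ be as in Proposition {\rm\ref{key}}. Then $P_Mu_0=u_0$. Moreover, $u_0\in W^{2,t}(B)\cap W^{1,t}_0(B)$ for all $1\leq t<\infty$, and $u_0$ solves \eqref{eq} almost everywhere.
\end{theorem}

\begin{proof}
For $u=u_0$ and $t=1$, the left side of \eqref{main} is $\Phi'(u_0)z=0$. Hence $z=0$, that is, $u_0=P_Mu_0\in K_M$.

The Sobolev regularity follows from (b). The function $g=-\Delta u_0-f(x,u_0)$ is bounded and $G$-invariant, so the solution $v\in H^1_0(B)$ of $-\Delta v=g$ lies in $H$. Then $\|v\|^2=\int_Bgv\,dx=\Phi'(u_0)v=0$, and $g=0$.
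\end{proof}

\section{$H^1$ versus $C^1$ local minimizers: the radial case}\label{sec:rad}

We carry out the argument for any $G$, so that it also serves in Section \ref{sec:par}.

\begin{proposition}\label{general}
Assume \eqref{growth} and \eqref{emb}. Then \eqref{C1min} implies \eqref{H1min}.
\end{proposition}

\begin{proof}
Let $u_0$ satisfy \eqref{C1min}, and take $M$ and $U$ from Proposition \ref{key}.

\medbreak
\noindent Step 1. \emph{The projection fixes $u_0$.} By \eqref{C1min}, $\Phi'(u_0)$ vanishes on $C^1_{0,G}$, which is dense in $H$ by Lemma \ref{proj}(ii). So $\Phi'(u_0)=0$, and $P_Mu_0=u_0$ by Theorem \ref{reg}.

\medbreak
\noindent Step 2. \emph{Comparison of energies.} By Step 1 and Lemma \ref{proj}(iii), there is $\delta>0$ such that every $u\in H$ with $\|u-u_0\|\leq\delta$ lies in $U$ and satisfies $\|P_Mu-u_0\|_{C^1}\leq r$. For such $u$, integrate \eqref{main} over $t\in[0,1]$, and apply \eqref{C1min} to $v=P_Mu-u_0\in C^1_{0,G}$:
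\[
\Phi(u)\geq\Phi(P_Mu)+\frac14\|u-P_Mu\|^2\geq\Phi(u_0).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem {\rm\ref{radial}}}]
It remains to check \eqref{emb}. For $N=1,2$ it follows from the Sobolev embedding and $|x|^\alpha\leq1$. Let $N\geq3$. For radial $u\in H^1_0(B)$ and $0<\rho<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|u(\rho)|^2\leq\int_\rho^1|u'(s)|^2s^{N-1}\,ds\int_\rho^1s^{1-N}\,ds .
\end{equation}
This yields Ni's estimate \cite{Ni}, namely $|x|^{(N-2)/2}|u(x)|\leq c\|u\|$ with $c=c(N)$. Consequently
\[
|x|^\alpha|u|^{2^*_\alpha}\leq(c\|u\|)^{\frac{2\alpha}{N-2}}|u|^{\frac{2N}{N-2}} .
\]
Integrating and using the Sobolev inequality, we obtain \eqref{emb}.
\end{proof}

\begin{remark}\label{calculus}
For Theorem \ref{radial}, neither (b) nor the induction in Lemma \ref{sup} is needed. A radial $w\in K_M$ satisfies $w'(s)=s^{1-N}\int_0^s\tau^{N-1}\Delta w(\tau)\,d\tau$, so
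\[
|w'(s)|\leq Ms^{1+\alpha}/N\qquad\text{and}\qquad|w''|\leq2M .
\]
Thus $K_M$ is relatively compact in $C^1(\overline B)$ by the Arzel\`a--Ascoli theorem. Next, $\kappa=(2+\alpha)/(q-1)$ is positive and at least $(N-2)/2$. So \eqref{CS} gives $|w(\rho)|\leq c\|w\|\rho^{-\kappa}$ in every dimension, with $c=c(N,\kappa)$. Combined with the bound on $w'$, this gives
\[
|w|_\infty\leq c\|w\|\rho^{-\kappa}+M\rho^{2+\alpha}\qquad\forall\,\rho>0 .
\]
For $w\neq 0$, the choice $\rho^{q\kappa}=\|w\|/M$ proves the estimate of Lemma \ref{sup} with the constant $(c+1)^q$. One then takes $L=\max\{(c+1)^q,S^{q+1}\}$ in Proposition \ref{key}.
\end{remark}

\section{$H^1$ versus $C^1$ local minimizers: the partially symmetric case}\label{sec:par}

Here too, only \eqref{emb} has to be checked. Embeddings of this type are known from Badiale and Serra \cite{BaS} and Ivanov and Nazarov \cite{IN}; see also \cite[Theorem 2.1]{CC}. We include a proof that covers the endpoint exponents.

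\begin{proof}[\textbf{Proof of Theorem {\rm\ref{partial}}}]
Write $x=(x',x'')\in\R^l\times\R^{N-l}$. The annulus $D=\{1<|x|<2\}$ is the union of $D\cap\{|x''|>1/2\}$ and $D\cap\{|x'|>1/2\}$. On the first set, a $G$-invariant function depends only on the $l+1$ variables $(x',|x''|)$. These range over a bounded Lipschitz domain, on which the Jacobian factor $|x''|^{N-l-1}$ lies between two positive constants. On the second set the same holds for the $N-l+1\leq l+1$ variables $(|x'|,x'')$.

Since $q+1\leq2_l$, and $2_l$ is the Sobolev exponent in dimension $l+1$, every $G$-invariant $v\in H^1(D)$ therefore satisfies
\[
\int_D|v|^{q+1}\,dx\leq c\Bigl(\int_D\Bigl(|\nabla v|^2+\frac{v^2}{|x|^2}\Bigr)dx\Bigr)^{\frac{q+1}2},\qquad c=c(N,l,q).
\]
Given $u\in H$, apply this to $v(x)=u(\rho x)$ with $\rho=2^{-j}$, $j\geq1$:
\[
\int_{\rho D}|x|^\alpha|u|^{q+1}\,dx\leq2^\alpha c\,\rho^{N+\alpha-\frac{(N-2)(q+1)}2}\Bigl(\int_{\rho D}\Bigl(|\nabla u|^2+\frac{u^2}{|x|^2}\Bigr)dx\Bigr)^{\frac{q+1}2}.
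\]
The exponent of $\rho$ is nonnegative, because $q+1\leq2^*_\alpha$. Sum over $j$, using $\sum_ja_j^s\leq(\sum_ja_j)^s$ for $a_j\geq0$ and $s\geq1$. Hardy's inequality $\int_Bu^2|x|^{-2}\,dx\leq4(N-2)^{-2}\|u\|^2$ then gives \eqref{emb}, and Proposition \ref{general} applies.
\end{proof}

\end{document}
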